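# An elementary construction of non-admissible irreducible mod $p$ representations of $\mathrm{GL}_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Ghate and Sheth that, for $p>2$, the group $\mathrm{GL}_2(\mathbb Q_{p^2})$ has a non-admissible smooth irreducible representation over $\overline{\mathbb F}_p$. The proof uses polynomials in two variables and the Bruhat–Tits tree. It needs no Diamond diagrams, no theory of Serre weights and no injective envelopes. It applies unchanged to every non-archimedean local field other than $\mathbb Q_p$ whose residue field has more than two elements.

## 1. Introduction

A representation is *smooth* if every vector has an open stabilizer. It is *admissible* if, in addition, every compact open subgroup has a finite-dimensional space of fixed vectors.

**Theorem.** *Let $F\neq\mathbb Q_p$ be a non-archimedean local field with residue field $\mathbb F_q$ of characteristic $p$, where $q>2$. Let $k$ be a field containing $\mathbb F_q$. Then $\mathrm{GL}_2(F)$ has a smooth irreducible representation over $k$ that is not admissible. It can be chosen to have a central character that is trivial on a given uniformizer.*

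The case $F=\mathbb Q_{p^2}$, $p>2$, $k=\overline{\mathbb F}_p$ is the main theorem of Ghate and Sheth [GS]. The field $\mathbb Q_p$ must be excluded, because all smooth irreducible $\overline{\mathbb F}_p$-representations of $\mathrm{GL}_2(\mathbb Q_p)$ are admissible [BL, Br, Be].

### Previous results

Le [Le1] found the first examples, for $p>2$ and $F$ unramified of degree at least $3$. Ghate and Sheth adapted his method to degree $2$. Both proofs rest on the Diamond diagrams of Breuil and Paškūnas and on the difficult irreducibility argument of [BP, §19].

The simplest earlier proof that I know is due to Ghate, Le and Sheth [GLS], with a variant in [Le2]. It covers $p>3$ and $q>p$, and it avoids [BP, §19]. It uses extensions between Serre weights, the structure of the principal series of $\mathrm{GL}_2(\mathbb F_q)$, and the cyclic modules of [Sh]. Two cyclic modules are spliced together, and the group action is then built on an injective envelope.

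For $q=p$, separate constructions were recently given by Le and Singh [LS] for $p\ge7$, and by Huang [H] for $p\geq5$ and $F$ of characteristic $0$.

### What is new

The main contribution is the simpler proof, which removes all of this machinery. Beyond basic algebra, it uses three facts:

- the Bruhat–Tits graph is a tree;
- a nonzero smooth representation of a pro-$p$ group in characteristic $p$ has a nonzero fixed vector;
- Lucas's congruence $\binom ab\equiv\prod_i\binom{a_i}{b_i}\pmod p$, where $a_i,b_i$ are the base-$p$ digits of $a,b$.

One argument covers unramified, ramified and equal characteristic fields, including small primes excluded in the papers above. In particular it covers $\mathbb Q_9$. That field is included in the statement of [GS], but the construction in the arXiv version requires integers $0\le r_0,r_1\le p-3$ that are not both zero, and so needs $p\geq5$.

The earlier constructions also determine the $\mathrm{GL}_2(\mathcal O_F)$-socles of their examples, and some determine the endomorphism algebras. The present proof neither needs nor gives this information.

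### Outline and credits

We glue symmetric powers along the tree to get a representation $V$. One computation shows that $V$ has extra vectors fixed by the pro-$p$ Iwahori subgroup. We take infinitely many copies of $V$ and identify the extra vectors with the original generators, shifting the index up at one place and down at another. An irreducible quotient of a cyclic subrepresentation is then non-admissible.

The idea of using infinitely many copies and two opposite shifts is Le's [Le1]; see also [GLS]. Linking the copies by passing to a quotient also occurs in [LS]. Diagrams are due to Paškūnas [Pa1]. Lemmas 1 and 2 are essentially standard (compare [Pa1, Pa2, BP]), and we prove them in full. Extra invariants like those of Lemma 3 appear in [Sc, He, AJ, Wu]. For $q=p$, the same phenomenon underlies the "diamond module" of Le, Le Hung and Wu in [LS, §2].

## 2. Notation

Let $\mathcal O$ be the ring of integers of $F$ and $\varpi$ a uniformizer. Write $\bar a$ for the reduction of $a\in\mathcal O$, and $[\lambda]$ for the Teichmüller lift of $\lambda\in\mathbb F_q$. We work with $G=\mathrm{GL}_2(F)/\varpi^{\mathbb Z}$ and the following subgroups of $K=\mathrm{GL}_2(\mathcal O)\subset G$:

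- $I$ and $I_1$ consist of the matrices that are upper triangular, respectively upper unipotent, modulo $\varpi$;
- $U$ consists of the matrices $u(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ with $b\in\mathcal O$;
- $T$ is the diagonal subgroup, $T_1=T\cap I_1$, and $\Delta\subset T$ consists of the matrices with Teichmüller entries.

The group $I_1$ is open and pro-$p$, and $I=\Delta I_1$. Put
$$
\Pi=\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix},\quad
h_\lambda=\begin{pmatrix}[\lambda]&1\\1&0\end{pmatrix},\quad
g_\lambda=h_\lambda\Pi=\begin{pmatrix}\varpi&[\lambda]\\0&1\end{pmatrix},\quad
\Phi=\sum_{\lambda\in\mathbb F_q}g_\lambda\in k[G].
$$
The element $\Pi$ normalizes $I$, and $\Pi^2=1$ in $G$. The elements $1$ and $h_\lambda$ represent $K/I$. Matrix multiplication gives
$$
u(b)\,g_{\lambda+\mu}=g_\lambda\,u(z_\lambda),\qquad\text{where }\ \mu=-\bar b,\quad z_\lambda=\frac{b+[\lambda+\mu]-[\lambda]}{\varpi}\in\mathcal O, \tag{1}
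$$
$$
t\,g_\lambda\in g_{\lambda\bar a/\bar d}\,U\,t\qquad\text{for }t=\mathrm{diag}(a,d)\in T. \tag{2}
$$
So in any representation of $G$, the operator $\Phi$ preserves the $U$-fixed vectors and commutes with $T$ on them. It commutes with $\Delta$ on all vectors, because the factor from $U$ in (2) is trivial when $t\in\Delta$.

### Polynomial representations

For $r,m\in\mathbb Z/(q-1)$, let $\chi_{r,m}$ be the character $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto\bar a^{\,r}(\bar a\bar d)^m$ of $I$. Call it *good* if $r\ne0$ and, when $p$ is odd, $r$ is odd. Good characters exist because $q>2$.

Let $\chi=\chi_{r,m}$ be good, with $0<r<q-1$. Let $\sigma_\chi$ be the space of homogeneous polynomials of degree $r$ in $k[x,y]$, with the $K$-action
$$
\begin{pmatrix}a&b\\c&d\end{pmatrix}P=(\bar a\bar d-\bar b\bar c)^m\,P(\bar ax+\bar cy,\ \bar bx+\bar dy).
$$
It need not be irreducible. Let $Q$ be the largest power of $p$ dividing $r$, and put
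$$
v_\chi=x^r,\qquad e_\chi=x^{r-Q}y^Q.
$$
Then $I$ acts on $v_\chi$ by $\chi$, and
$$
u(b)e_\chi=e_\chi+\bar b^{\,Q}v_\chi,\qquad \sigma_\chi^U=kv_\chi,\qquad e_\chi\in k[K]v_\chi. \tag{3}
$$
The first formula is immediate. For the second, if $P$ is fixed by $U$, then $P(1,y)-P(1,0)$ has $q$ roots and degree less than $q$, so it is zero. For the third, $k[K]v_\chi$ contains $(x+\lambda y)^r$ for all $\lambda\in\mathbb F_q$. By Vandermonde it contains $\binom rQe_\chi$, and $\binom rQ\equiv r/Q\not\equiv0\pmod p$.

Define
$$
\chi^s=\chi_{-r,\,m+r},\qquad \chi'=\chi_{r-2Q,\,m+Q}.
$$
Thus $\chi^s(g)=\chi(\Pi g\Pi^{-1})$, we have $\chi^s\neq\chi$, and $\Delta$ acts on $e_\chi$ by $\chi'$. Both $\chi^s$ and $\chi'$ are good. For odd $p$ this follows from parity. For $p=2$ it follows from $0<|r-2Q|\le r<q-1$.

**Fix a minimal nonempty set $X$ of good characters that is stable under $\chi\mapsto\chi^s$ and $\chi\mapsto\chi'$.** One exists because there are finitely many good characters.

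## 3. Two standard lemmas

A *diagram* $(D,E)$ consists of a smooth representation $D$ of $K$, an $I$-stable subspace $E\subset D$, and an extension of the action of $I$ on $E$ to the group $I\cup I\Pi$. It defines a smooth representation of $G$,
$$
H_0(D,E)=\bigl(k[G]\otimes_{k[K]}D\bigr)/R,
$$
where $R$ is spanned by the elements $g\otimes\Pi w-g\Pi\otimes w$ with $g\in G$ and $w\in E$. The natural map $D\to H_0(D,E)$ commutes with $K$, and its restriction to $E$ commutes with $\Pi$.

**Lemma 1.** *Let $V=H_0(D,E)$.*

*(a) The map $D\to V$ is injective.*

*(b) For each $n\geq1$ there is a subspace $L\subset V$, stable under $I$ and $\Pi$ and containing $D,\Phi D,\dots,\Phi^{n-1}D$, such that every $w\in D$ with $\Phi^nw\in L$ lies in $E$.*

*Proof.* The Bruhat–Tits tree has vertex set $G/K$, base vertex $o=K$, and edges $g\{o,\Pi o\}$. The stabilizer of the edge $\{o,\Pi o\}$ is $I\cup I\Pi$. The space $k[G]\otimes_{k[K]}D$ is the direct sum of the spaces $g\otimes D$, one for each vertex $go$. The space $R$ is the sum of the spaces
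$$
R_\varepsilon=\{g\otimes\Pi w-g\Pi\otimes w: w\in E\},
$$
one for each edge $\varepsilon=g\{o,\Pi o\}$. A nonzero element of $R_\varepsilon$ has nonzero components at both ends of $\varepsilon$.

Let $\rho=\sum\rho_\varepsilon$ be a nonzero element of $R$, with $\rho_\varepsilon\in R_\varepsilon$. Among the ends of the edges with $\rho_\varepsilon\ne0$, choose one farthest from $o$. It lies on only one such edge, so $\rho$ has a nonzero component there. This proves:

$(*)$ If $\rho\in R$ is supported in the ball of radius $n$ about $o$, then $\rho$ is a sum of elements of the $R_\varepsilon$ with $\varepsilon$ inside that ball.

The case $n=0$ is (a).

For (b), let $B$ be the set of vertices within distance $n-1$ of $o$ or of $\Pi o$. Let $L$ be the image in $V$ of the vectors supported in $B$. It is stable under $I$ and $\Pi$. It contains $\Phi^iD$ for $i<n$, because each $g_\lambda o$ is adjacent to $o$.

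Suppose that $\rho=\Phi^n\otimes w-\beta$ lies in $R$, with $\beta$ supported in $B$. Then $\rho$ is supported in the ball of radius $n$ about $o$. The vertex $\nu=g_0^no$ has distance $n$ from $o$ and distance $n+1$ from $\Pi o=g_0^{-1}o$, so $\nu\notin B$. Also $g_{\lambda_1}\cdots g_{\lambda_n}o=\nu$ only when all $\lambda_i$ are zero. Hence the component of $\rho$ at $\nu$ is $g_0^n\otimes w$. The only edge of the ball at $\nu$ is $g_0^n\{o,\Pi o\}$, so $(*)$ gives $w\in E$. ∎

**Lemma 2.** *Let $w$ be a vector in a smooth representation $V$ of $G$.*

*(a) If $T_1U$ fixes $w$, then $I_1$ fixes $\Phi^nw$ for all large $n$.*

*(b) If $I$ acts on $w$ by a good character $\chi$, then there is a $K$-map $\sigma_\chi\to V$ sending $v_\chi$ to $\Phi w$.*

*Proof.* (a) For $i\geq1$, let $J_i\subset I_1$ consist of the matrices with lower left entry in $\varpi^i\mathcal O$, so that $J_1=I_1$. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in J_i$ and $\mu=\lambda+\bar b$,
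$$
g_\mu^{-1}gg_\lambda=\begin{pmatrix}a-c[\mu]&\varpi^{-1}\bigl(a[\lambda]+b-c[\lambda\mu]-d[\mu]\bigr)\\ \varpi c&d+c[\lambda]\end{pmatrix}\in J_{i+1}.
$$
So $\Phi$ maps $V^{J_{i+1}}$ into $V^{J_i}$, and in particular it preserves $V^{I_1}$. Since $J_i=\left(\begin{smallmatrix}1&0\\ \varpi^i\mathcal O&1\end{smallmatrix}\right)T_1U$, smoothness shows that some $J_i$ fixes $w$. This proves (a).

(b) Put $\ell(P)=P(0,1)$ for $P\in\sigma_\chi$. For $g\in I$ we have $\ell(gP)=\chi^s(g)\ell(P)$ and $g\Pi w=\chi^s(g)\Pi w$. Therefore
$$
P\longmapsto\sum_{\gamma\in K/I}\ell(\gamma^{-1}P)\,\gamma\Pi w
$$
is a well-defined $K$-map. Since $\ell(x^r)=0$ and $h_\lambda^{-1}x^r=(-1)^my^r$, it sends $v_\chi$ to $(-1)^m\Phi w$. Multiply it by $(-1)^m$. ∎

## 4. Extra invariants

Consider the diagram
$$
S=\bigoplus_{\chi\in X}\sigma_\chi,\qquad E=\bigoplus_{\chi\in X}kv_\chi,\qquad \Pi v_\chi=v_{\chi^s}.
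$$
From now on, $V=H_0(S,E)$. By Lemma 1(a) we may regard $S$ as a subspace of $V$. The next lemma is the only place where we use $F\ne\mathbb Q_p$.

**Lemma 3.** *Let $\chi\in X$. For all large $n$, the group $I$ acts on $\Phi^ne_\chi\in V$ by $\chi'$.*

*Proof.* Write $v=v_\chi$ and $e=e_\chi$, and let $r,Q$ be as in §2.

*Step 1. If $0\le j<q-1$ and the base-$p$ digit of $j$ in place $Q$ is zero, then*
$$
\sum_{\lambda\in\mathbb F_q}\lambda^jg_\lambda v=0. \tag{4}
$$
Here $0^0=1$. We have $g_\lambda v=h_\lambda v_{\chi^s}=\pm(\lambda x+y)^{q-1-r}\in\sigma_{\chi^s}$, with a sign independent of $\lambda$. The sum $\sum_\lambda\lambda^i$ vanishes unless $i$ is a positive multiple of $q-1$. So the left side of (4) is a multiple of $\binom{q-1-r}{q-1-j}$. In place $Q$, the digit of $q-1-j$ is $p-1$, and the digit of $q-1-r$ is smaller. Lucas's congruence now gives (4).

Taking $j=0$ for every character in $X$, we see that $\Phi E=0$.

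*Step 2. The group $U$ fixes $\Phi e$.* Let $b\in\mathcal O$ and $\mu=-\bar b$. By (1) and (3),
$$
(u(b)-1)\Phi e=\sum_\lambda\bar z_\lambda^{\,Q}\,g_\lambda v. \tag{5}
$$
Elements of $\mathcal O$ that are congruent modulo $\varpi$ have $p$-th powers congruent modulo $\varpi^2$. Hence $[\lambda+\mu]\equiv([\lambda^{1/p}]+[\mu^{1/p}])^p\pmod{\varpi^2}$, and the binomial theorem gives
$$
z_\lambda\equiv\frac{b+[\mu]}{\varpi}+\sum_{i=1}^{p-1}\frac1\varpi\binom pi[\mu^{1/p}]^{p-i}[\lambda^{1/p}]^i\pmod\varpi .
$$

Suppose $q>p$. As a function of $\lambda$, the element $\bar z_\lambda^{\,Q}$ is a linear combination of the powers $\lambda^{iQ_1}$ with $0\le i<p$, where $Q_1=Q/p$ if $Q>1$ and $Q_1=q/p$ if $Q=1$. Since $Q_1$ is a power of $p$ different from $Q$, each exponent $iQ_1$ satisfies the hypothesis of Step 1. So (5) vanishes.

Suppose $q=p$. Then $F\neq\mathbb Q_p$ forces $p\in\varpi^2\mathcal O$. So $\bar z_\lambda$ is independent of $\lambda$, and (5) vanishes by the case $j=0$ of (4).

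*Step 3. The group $T_1U$ fixes $\Phi^2e$.* By Step 2, $U$ fixes it. Let $t\in T_1$. Since $te=e$, formulas (2) and (3) give
$$
(t-1)\Phi e\in\sum_\lambda k\,g_\lambda v\subset\sigma_{\chi^s}.
$$
This vector is fixed by $U$, by Step 2 and because $t$ normalizes $U$. By (3) it lies in $kv_{\chi^s}\subset E$. As $\Phi$ commutes with $t$ on $V^U$, we get
$$
(t-1)\Phi^2e=\Phi(t-1)\Phi e\in\Phi E=0.
$$

Lemma 2(a) now shows that $I_1$ fixes $\Phi^ne$ for all large $n$. The group $\Delta$ commutes with $\Phi$, so it acts on $\Phi^ne$ by $\chi'$. ∎

## 5. Proof of the Theorem

By Lemmas 3 and 2(b), we can choose one integer $n\geq1$ and, for every $\chi\in X$, a $K$-map
$$
\varphi_\chi:\sigma_{\chi'}\to V\qquad\text{with}\qquad\varphi_\chi(v_{\chi'})=\Phi^ne_\chi.
$$
Let $L\subset V$ be given by Lemma 1(b) for this $n$. The maps $\varphi_\chi$ induce an $I$-map
$$
\varphi:\bigoplus_{\chi\in X}\sigma_{\chi'}\longrightarrow V/L,
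$$
where the direct sum is external.

This map is injective. Otherwise its kernel would contain a nonzero $I_1$-fixed vector, which by (3) has the form $(c_\chi v_{\chi'})_\chi$ with $c_\chi\in k$. Then $\Phi^n\sum c_\chi e_\chi\in L$, so $\sum c_\chi e_\chi\in E$ by Lemma 1(b). This forces every $c_\chi$ to vanish, a contradiction.

**Linking the copies.** Let $M$ be a vector space with basis $\xi_0,\xi_1,\xi_2,\dots$, and put $\xi_{-1}=0$. Fix $\psi\in X$, and define operators $A_\chi$ on $M$ by
$$
A_\psi\xi_i=\xi_{i+1},\qquad A_{\psi^s}\xi_i=\xi_{i-1},\qquad A_\chi=\mathrm{id}\quad\text{for }\chi\in X\setminus\{\psi,\psi^s\}.
$$
A nonzero subspace stable under $A_{\psi^s}$ contains $\xi_0$. So the only subspaces stable under both shifts are $0$ and $M$.

Let $G$ act on $V\otimes M$ through the first factor. Let $D$ be the cokernel of the $K$-map
$$
\bigoplus_{\chi\in X}\sigma_{\chi'}\otimes M\longrightarrow V\otimes M
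$$
given on the summand indexed by $\chi$ by
$$
P\otimes\xi\longmapsto\varphi_\chi(P)\otimes\xi-P\otimes A_\chi\xi .
$$
In the last term we use the inclusions $\sigma_{\chi'}\subset S\subset L$. Modulo $L\otimes M$, this map is the injection $\varphi\otimes\mathrm{id}$. Its image therefore meets $L\otimes M$ in zero. So $L\otimes M$ embeds in $D$, and $(D,L\otimes M)$ is a diagram.

Put $W=H_0(D,L\otimes M)$, and write $\langle w,\xi\rangle$ for the image in $W$ of $w\otimes\xi\in V\otimes M$. By Lemma 1(a),
$$
Y=\{\langle v_\psi,\xi\rangle:\xi\in M\}
$$
is an infinite-dimensional subspace of $W^{I_1}$.

The map $w\mapsto\langle w,\xi\rangle$ commutes with $K$ on $V$ and with $\Pi$ on $L$. Hence it commutes with $\Phi=\sum h_\lambda\Pi$ on $L$. Since $L$ contains $S,\Phi S,\dots,\Phi^{n-1}S$, we obtain
$$
\Pi\langle v_\chi,\xi\rangle=\langle v_{\chi^s},\xi\rangle,\qquad
\Phi^n\langle e_\chi,\xi\rangle=\langle\Phi^ne_\chi,\xi\rangle=\langle v_{\chi'},A_\chi\xi\rangle. \tag{6}
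$$

**Every subrepresentation $W'\subset W$ either contains $Y$ or meets it in zero.** To see this, put
$$
M_\chi=\{\xi\in M:\langle v_\chi,\xi\rangle\in W'\}.
$$
Since $e_\chi\in k[K]v_\chi$, the relations (6) give
$$
M_\chi=M_{\chi^s},\qquad A_\chi M_\chi\subset M_{\chi'}. \tag{7}
$$
By the minimality of $X$, any $\chi\in X$ can be taken to $\psi$ by a sequence of the operations $\chi\mapsto\chi^s$ and $\chi\mapsto\chi'$. Stop the sequence when it first reaches $\psi$ or $\psi^s$. The operators met before that point are all the identity, so (7) gives $M_\chi\subset M_\psi$ for every $\chi\in X$.

Now apply (7) to $\psi$ and $\psi^s$. It shows that $M_\psi=M_{\psi^s}$ is stable under both shifts. Thus $M_\psi$ is $0$ or $M$, as claimed.

**Conclusion.** Let $W_0\subset W$ be the subrepresentation generated by one nonzero vector of $Y$. By the claim, $W_0$ contains $Y$. Since $W_0$ is cyclic, Zorn's lemma gives a maximal proper subrepresentation $W'\subset W_0$. It does not contain the generator, so $W'\cap Y=0$, again by the claim.

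Therefore $\pi=W_0/W'$ is smooth and irreducible, and $\pi^{I_1}$ contains a copy of the infinite-dimensional space $Y$. So $\pi$ is not admissible.

Finally, view $\pi$ as a representation of $\mathrm{GL}_2(F)$. The scalar $\varpi$ acts trivially. The scalars in $\mathcal O^\times$ act by $\psi$ on the generator, and hence on all of $\pi$. This gives the required central character. ∎
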